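\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{Cor}{Corollary}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }
  {\quad\vrule height4pt width4pt depth0pt\par\medskip}

\title{A Monotone Construction of Aggregated Steady States\\
in Kinetic Chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kinetic chemotaxis model of Nouri and Schmeiser is known to have a smooth
aggregated steady state for every mass $M>2$. A short and elementary proof of
this theorem is given. The equation for the macroscopic density is iterated,
starting from a Gaussian. The Fourier transforms of the iterates increase, and
their limit provides the steady state. No truncation, moment estimate,
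compactness argument, or fixed point theorem is needed.
\end{abstract}

\section{Introduction}

Cells which are attracted by a chemical of their own production can form
persistent clusters, provided that the attraction compensates for the
randomness of their motion. When the motion consists of straight runs
interrupted by velocity jumps, the population is described by a kinetic
equation \cite{OthDunAlt}, and a cluster corresponds to a steady state of
finite mass on the whole space. For prescribed chemical concentrations, such
states have been constructed in \cite{CalRaoSch,MisWen}. The difficulties
caused by the full nonlinear coupling are discussed in \cite{EvaYol}.

A fully coupled problem has been solved by Nouri and Schmeiser \cite{NouSch}.
In dimensionless variables, the steady states with mass $M$ of their Model A
are the solutions of
\begin{equation}\label{stat}
  v\dx f(x,v) = \rho_f(x)\,S[\rho_f](x+v) - Mf(x,v) \,,\qquad
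  \int_{\R^2} f\,dx\,dv = M \,,
\end{equation}
where the macroscopic cell density and the chemoattractant density are given by
$$
  \rho_f(x) = \int_\R f(x,v)\,dv \,,\qquad
  S[\rho](x) = \frac12\int_\R e^{-|x-y|}\rho(y)\,dy \,.
$$
A solution is a function $f\in L^1_+(\R^2)$ satisfying \eqref{stat} in the sense
of distributions. It is called even if $f(-x,-v)=f(x,v)$. The main result of
\cite{NouSch} (Theorems 3 and 4 in the arXiv version) is that for every $M>2$
there is an even solution, and that it is smooth. The existence proof starts
from a boundary value problem on a truncated phase space, which is solved by a
Schauder argument. The truncation is removed with the help of uniform estimates
of second order moments, and finally the limiting measure is shown to have no
singular part. We are not aware of another proof in the literature.

Here all these steps are replaced by one monotone iteration. Integration along
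characteristics turns \eqref{stat} into a closed equation for the Fourier
transform of $\rho_f$, whose right hand side preserves the order of nonnegative
functions. For $M>2$ it has a Gaussian subsolution, as a consequence of the
inequality $1+t\le e^t$. The subsolution starts an increasing sequence, and it
also prevents a loss of mass in the limit. Only basic integration theory and
Fourier analysis are used.

The ingredients have predecessors. The mild formulation and its Fourier
transform appear in \cite{NouSch}, where they are employed for proving
regularity, after existence has been settled. Our regularity proof is a
shortened version of the one given there. Increasing iteration of Fourier
transforms, starting from a Gaussian, has been used by Bobylev and Cercignani
\cite{BobCer} for self-similar profiles of the spatially homogeneous Boltzmann
equation for Maxwell molecules (see also \cite{CarCorTos}). The contribution of
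this note is the observation that their device applies to the spatially
inhomogeneous problem \eqref{stat}, for all $M>2$. In fact, the equation for
$\rho_f$ resembles the equation for the velocity distribution of a heated
inelastic Maxwell gas \cite{BenKra}. It is a distributional fixed point
equation, for which a measure solution could also be obtained by contraction in
a Wasserstein metric (see \cite{Roe} and \cite[Section 2.1]{BasLadTos}). None
of the results cited above is used in the proofs.

Section \ref{sec:density} contains the reduction of \eqref{stat} to an equation
for the macroscopic density. Existence and smoothness of the steady state are
proven in Section \ref{sec:stat}, where its second order moments are also
computed.

\section{The equation for the macroscopic density}\label{sec:density}

For $M>0$ we set
$$
  K := \Bigl\{\rho\in L^1_+(\R):\ \int_\R\rho\,dx = M\Bigr\} \,,\qquad
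  \widehat\rho(\xi) := \int_\R e^{-i\xi x}\rho(x)\,dx \,.
$$
If $\rho\in K$, then $|\widehat\rho|\le M$, $S[\rho]\in K$, and
$\widehat{S[\rho]}(\xi) = \widehat\rho(\xi)/(1+\xi^2)$. We define
\begin{equation}\label{F}
  F[\rho](x,v) := \int_0^\infty e^{-Ms}\rho(x-sv)\,S[\rho](x+(1-s)v)\,ds
  \,,\qquad R[\rho] := \int_\R F[\rho]\,dv \,,
\end{equation}
and, for bounded Borel functions $u$ on $\R$,
\begin{equation}\label{Phi}
  \Phi[u](\xi) := \int_0^\infty e^{-Ms}\,
      \frac{u((1-s)\xi)\,u(s\xi)}{1+s^2\xi^2}\,ds \,.
\end{equation}

\begin{Lem}\label{lem}
Let $\rho\in K$ and $g(x,v) := \rho(x)S[\rho](x+v)$. Then
\begin{itemize}
\item[a)] $R[\rho]\in K$ and
  $\widehat{R[\rho]} = \Phi[\widehat\rho]$,\footnote{The corresponding formula
  in the arXiv version of \cite{NouSch} contains a sign misprint, with $1+s$ in
  place of $1-s$.}
\item[b)] $F[\rho]$ is the unique distributional solution in $L^1(\R^2)$ of
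  $v\dx f + Mf = g$.
\end{itemize}
\end{Lem}

\begin{Proof}
a) For fixed $s$, the substitution $y=x-sv$, $z=x+(1-s)v$ has Jacobian $1$.
Therefore
\begin{equation}\label{weak}
  \int_{\R^2}\varphi\,F[\rho]\,dx\,dv = \int_0^\infty e^{-Ms}\int_{\R^2}
  \varphi\bigl((1-s)y+sz,\,z-y\bigr)\rho(y)S[\rho](z)\,dy\,dz\,ds
\end{equation}
for every Borel function $\varphi(x,v)$ which is nonnegative or bounded. The
claims follow with $\varphi=1$ and $\varphi=e^{-i\xi x}$.

b) Let $L:=v\dx+M$ and $(U_sh)(x,v):=e^{-Ms}h(x-sv,v)$, so that $g\in L^1(\R^2)$
and $F[\rho]=\int_0^\infty U_sg\,ds$. For $h\in L^1(\R^2)$ we have
$\|U_sh\|_{L^1}=e^{-Ms}\|h\|_{L^1}$ and, in the sense of distributions,
$$
  -\frac{d}{ds}U_sh = LU_sh = U_sLh \,.
$$
We integrate over $s\in(0,\infty)$. The choice $h=g$ gives $g=LF[\rho]$. If
$f\in L^1(\R^2)$ solves $Lf=g$, the choice $h=f$ gives $f=F[\rho]$.
\end{Proof}

Consequently, the solutions of \eqref{stat} are exactly the functions
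$f=F[\rho]$ with
\begin{equation}\label{fix}
  \rho\in K \,,\qquad \widehat\rho = \Phi[\widehat\rho] \,.
\end{equation}
Indeed, by a) the last equation means that $\rho$ is the macroscopic density of
$F[\rho]$. Decay of Fourier transforms will be obtained from
\begin{equation}\label{arctan}
  \int_0^\infty \frac{e^{-Ms}}{1+s^2\xi^2}\,ds
  \le \int_0^\infty \frac{ds}{1+s^2\xi^2} = \frac{\pi}{2|\xi|}
  \,,\qquad \xi\ne0 \,.
\end{equation}

\section{Stationary solutions}\label{sec:stat}

Existence is the subject of Theorem \ref{the:ex}, and regularity that of
Theorem \ref{the:reg}.

\begin{The}\label{the:ex}
For every $M>2$, problem \eqref{stat} has an even solution $f\in L^1_+(\R^2)$.
\end{The}

\begin{Proof}
Let $a:=1/(M-2)>0$, so that $2a+1=aM$. Let $\rho_0\in K$ be the Gaussian with
$\widehat\rho_0(\xi)=Me^{-a\xi^2}$, and let $\rho_{n+1}:=R[\rho_n]$. By Lemma
\ref{lem}, $\rho_n\in K$ and $\widehat\rho_{n+1}=\Phi[\widehat\rho_n]$ for all
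$n\ge0$. Two applications of $1+t\le e^t$ give
\begin{align*}
  \widehat\rho_1(\xi)
  &\ge M^2\int_0^\infty e^{-Ms}\,e^{-\xi^2\left(a(1-s)^2+as^2+s^2\right)}\,ds
   = \widehat\rho_0(\xi)\int_0^\infty Me^{-Ms}\,e^{a\xi^2(2s-Ms^2)}\,ds \\
  &\ge \widehat\rho_0(\xi)\int_0^\infty Me^{-Ms}
       \bigl(1+a\xi^2(2s-Ms^2)\bigr)\,ds = \widehat\rho_0(\xi) \,,
\end{align*}
where the last equality holds since $(2s-Ms^2)e^{-Ms}$ is the derivative of
$s^2e^{-Ms}$. By \eqref{Phi}, $0\le u\le w$ implies $0\le\Phi[u]\le\Phi[w]$.
Thus, by induction,
$$
  0 < \widehat\rho_0 \le \widehat\rho_1 \le \widehat\rho_2 \le \dots \le M \,.
$$
By monotone convergence, the pointwise limit $u$ of this sequence satisfies
$u=\Phi[u]$.

It remains to identify $u$ as the Fourier transform of an element of $K$. From
\eqref{arctan} we get $u(\xi)\le\min\{M,\pi M^2/(2|\xi|)\}$. Hence
$u\in L^2(\R)$, and $\widehat\rho_n\to u$ in $L^2(\R)$ by dominated convergence.
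By the Plancherel theorem, $\rho_n$ converges in $L^2(\R)$ to a function
$\rho\ge0$ with $\widehat\rho=u$ a.e. The Fatou lemma, applied to an a.e.\
convergent subsequence, gives $\int_\R\rho\,dx\le M$. In particular,
$\widehat\rho$ is continuous. Therefore it is real and satisfies
$\widehat\rho\ge\widehat\rho_0$ everywhere. At $\xi=0$ this reads
$\int_\R\rho\,dx\ge M$, which proves $\rho\in K$.

For $\xi\ne0$, the value of \eqref{Phi} is not affected by changing $u$ on a
null set. Thus $\Phi[\widehat\rho]=\Phi[u]=u=\widehat\rho$ a.e., and
\eqref{fix} follows, both sides being continuous. Hence $f=F[\rho]$ solves
\eqref{stat}. Since $\rho$ and $\widehat\rho$ are real, $\rho$ is even, and so
are $S[\rho]$ and $f$.
\end{Proof}

\begin{The}\label{the:reg}
Every solution $f\in L^1_+(\R^2)$ of \eqref{stat} with $M>0$ belongs to
$C^\infty(\R^2)$, and all its derivatives are bounded.
\end{The}

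\begin{Proof}
We write $f=F[\rho]$ with $\rho$ as in \eqref{fix}, and we set
$m(r):=\sup_{|\xi|\ge r}|\widehat\rho(\xi)|\le M$. For every $s>0$, at least one
of the numbers $s$ and $|1-s|$ is not smaller than $1/2$. For $|\xi|\ge r>0$ we
therefore have $|\widehat\rho((1-s)\xi)\,\widehat\rho(s\xi)|\le M\,m(r/2)$, and
\eqref{fix}, \eqref{arctan} imply
$$
  m(r) \le \frac{\pi M}{2r}\,m(r/2) \,.
$$
By induction, $m(r)=O(r^{-k})$ as $r\to\infty$ for every $k$. Fourier inversion
shows that $\rho$ and $S[\rho]$ are smooth, with bounded derivatives of all
orders $k\ge0$. Hence the $(x,v)$-derivatives of order $k$ of the integrand
defining $F[\rho]$ in \eqref{F} are bounded by $C_k(1+s)^ke^{-Ms}$, and we may
differentiate under the integral sign.
\end{Proof}

The proof in \cite{NouSch} also provides a bound for the second order moments
of the steady state. This information is contained in the Gaussian lower bound,
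which leads to the equilibrium values of the moment system of
\cite[Section 3]{NouSch}.

\begin{Cor}
The solution constructed in the proof of Theorem \ref{the:ex} satisfies
$$
  \int_{\R^2}x^2f\,dx\,dv = \frac{2M}{M-2} \,,\qquad
  \int_{\R^2}v^2f\,dx\,dv = \frac{2M^2}{M-2} \,.
$$
\end{Cor}

\begin{Proof}
Because of $\widehat\rho(\xi)\ge\widehat\rho_0(\xi)\ge M(1-a\xi^2)$, we have
$$
  \int_\R\frac{2(1-\cos\xi x)}{\xi^2}\,\rho(x)\,dx
  = \frac{2(M-\widehat\rho(\xi))}{\xi^2} \le 2aM \,.
$$
Letting $\xi\to0$, the Fatou lemma shows that $A:=\int_\R x^2\rho\,dx$ is
finite. The functions $\rho$ and $S[\rho]$ are even, and
$\int_\R z^2S[\rho]\,dz=A+2M$. Thus \eqref{weak} with $\varphi=x^2$ becomes
$$
  A = \int_0^\infty Me^{-Ms}\bigl((1-s)^2A+s^2(A+2M)\bigr)\,ds
    = A-\frac{2A}{M}+\frac{4(A+M)}{M^2} \,,
$$
whence $A=2M/(M-2)$. With $\varphi=v^2$ it gives
$\int_{\R^2}v^2f\,dx\,dv=2A+2M$.
\end{Proof}

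\end{document}
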